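\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\BAD}{\mathit{BAD}}
\newcommand{\tfit}{\tau_{\mathrm{fit}\text{-}\Pi}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{A Short Proof of the Hitting Time Theorem for Pattern Colored Hamilton Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a string $\Pi$ of colors. Anastos and Frieze proved that w.h.p.\ the randomly colored random graph process has a Hamilton cycle whose colors repeat $\Pi$ as soon as every vertex has two edges whose colors are consecutive in $\Pi$. We give a short, self-contained proof. It needs no rotations, sprinkling or merging of cycles: the Hamilton cycle comes directly from perfect matchings, by symmetry and a second moment calculation.
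\end{abstract}

\section{Introduction}
Many theorems about random graphs have counterparts in which the edges are randomly colored. The setting for this paper is the following. List the $N=\binom n2$ pairs from $V=[n]$ in a uniformly random order, and give them independent uniform colors from $[r]$. The first $i$ pairs form the colored graph $G_i^r$.

With a single color, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bol} showed that w.h.p.\ the process becomes Hamiltonian when its minimum degree reaches two. Espig, Frieze and Krivelevich \cite{EFK} found the hitting time for a Hamilton cycle that alternates between two colors, and Anastos and Frieze \cite{AF} extended this to every periodic pattern. Frieze and Pegden \cite{FP} later gave a short coupling argument for arbitrary color sequences. It yields a sufficient edge probability but not a hitting time.

An \emph{$[r]$-pattern} is a sequence $\Pi=(\Pi_1,\ldots,\Pi_\ell)$ of colors, with indices read modulo $\ell$. Throughout, $r$ and $\Pi$ are fixed and $n\to\infty$ through multiples of $\ell$. A Hamilton cycle is \emph{$\Pi$-colored} if it can be traversed so that its $i$th edge has color $\Pi_i$ for all $i$. A vertex \emph{fits} $\Pi$ if, for some $j$, it lies on two distinct edges of colors $\Pi_j$ and $\Pi_{j+1}$. Put
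\begin{align*}
\tau_\Pi&=\min\set{i: G_i^r\text{ has a $\Pi$-colored Hamilton cycle}},\\
\tfit&=\min\set{i:\text{all vertices fit $\Pi$ in }G_i^r}.
\end{align*}
Plainly $\tfit\le\tau_\Pi$. We give a new proof of the main theorem of \cite{AF}.

\begin{thm}[Anastos and Frieze]\label{main}
For every fixed $r$ and every fixed $[r]$-pattern $\Pi$, w.h.p.\ $\tau_\Pi=\tfit$.
\end{thm}

The proof in \cite{AF} covers the vertices of low degree by short paths, rebalances a partition of the remaining vertices at random, and uses matchings between the parts to build a 2-factor with $O(\log n)$ cycles. These cycles are then merged using a further batch of random edges. The merging lemma is quoted from earlier work. It consists of the second and third phases of Frieze's algorithm for directed Hamilton cycles \cite{Fr}, namely arc exchanges and double rotations. For the related problem of periodic orientations, Frieze, P\'erez-Gim\'enez and Pra\l at \cite{FPP} also use matchings between parts, and close the cycle through the Hamiltonicity of random $k$-in, $k$-out digraphs. That is a substantial theorem of Cooper and Frieze \cite{CF1,CF2}.

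We use neither of these results. Our main new ingredient is a one page proof that the last matching can be chosen to give a single cycle at once (Lemma \ref{key}). The statement of this lemma is essentially the Cooper--Frieze theorem for $k\to\infty$, but to our knowledge the proof is new. We also remove the rebalancing step, by routing the short paths so that they leave the parts equal. The only outside results needed are Hall's theorem and the minimum degree thresholds for $G_{n,p}$. The case $\ell=1$ needs no separate treatment, so the theorem of \cite{AKS,Bol} is reproved along the way. (Le\'on and Liu \cite{LL} indicate a different rotation-free route to that case, based on entropy.)

Several ideas are taken from \cite{AF}: the demand of a pattern, the two grades of low degree vertices, the covering of these vertices by short paths, and the matchings between consecutive parts. The use of symmetry to view a matching as a uniform permutation appears in \cite{Fr,AF}. Step 1 in the proof of Lemma \ref{key} is an easy case of a theorem of Walkup \cite{Wal}.

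\subsection{Notation-Preliminaries}
Give each pair $e$ an independent \emph{label} $(t_e,c_e)$, uniform in $[0,1]\times[r]$. Let $G(p)$ consist of the pairs $e$ with $t_e\le p$, where $e$ has color $c_e$. As $p$ increases, $G(p)$ runs through $G_0^r,\ldots,G_N^r$. Let $\tau$ be the least $p$ for which all vertices fit $\Pi$ in $G(p)$. We must show that w.h.p.\ $G(\tau)$ has a $\Pi$-colored Hamilton cycle.

One tail estimate will suffice. If $\nu\le n$, $p=O(\log n/n)$ and $u=O(\log\log n)$, then
\begin{equation}\label{tail}
\pr(\mathrm{Bin}(\nu,p)\le u)\le\sum_{i\le u}(\nu p)^ie^{-p(\nu-i)}\le n^{o(1)}e^{-\nu p}.
\end{equation}
The following notation is fixed from now on.
\begin{itemize}
\item $L=5\ell$, $R=6L^2$ and $s=3rL$ are constants, and $k=\lceil\log\log n\rceil$.
\item $V_1,\ldots,V_L$ is a fixed partition of $V$ into parts whose sizes differ by at most one. Their indices are read modulo $L$.
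\item $\Gamma$ is the graph on $[L]$ in which $i$ and $j$ are joined unless $j\equiv i\pm1$. It has a loop at every vertex. It is connected, because $i,\,i+3,\,i+1$ is always a walk.
\item A pair of vertices is \emph{near} if it joins $V_j$ to $V_{j+1}$ for some $j$, and \emph{free} otherwise.
\end{itemize}

\section{Demand of a pattern}
\begin{dfn}
The \emph{demand} $d$ of $\Pi$ is the least size of a set of colors that meets $\set{\Pi_j,\Pi_{j+1}}$ for every $j$.
\end{dfn}
Thus $1\le d\le r$. Put
$$p_0=\frac{r(\log n-\log\log n)}{dn},\qquad p_1=\frac{2r\log n}{n}.$$
We use two textbook facts (see \cite{FK}). W.h.p.\ $G_{n,p}$ has an isolated vertex if $np=\log n-\log\log n$, and has minimum degree at least two if $np=2\log n$.

\begin{lem}\label{window}
W.h.p.\ $p_0<\tau\le p_1$.
\end{lem}
\begin{proof}
Take a set of $d$ colors as in the definition. By the first fact, w.h.p.\ some vertex has no edge of these colors in $G(p_0)$, and so does not fit $\Pi$. By the second, w.h.p.\ every vertex has two edges of each color in $G(p_1)$.
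\end{proof}

\section{Outline proof of Theorem \ref{main}}
A \emph{link} is an edge of $G(p_0)$ that, for some $j$, joins $V_j$ to $V_{j+1}$ and has color $\Pi_j$. Most of our cycle will wind around $V_1,\ldots,V_L$ along links. Vertices with too few edges of some kind are called bad, and Section \ref{structure} shows that they do not cluster. We can therefore put them greedily on short disjoint paths that leave equally many vertices in each part (Section \ref{covering}). Away from the bad vertices these paths use only free pairs, so the remaining links are still random.

Matchings of links then arrange the remaining vertices into paths from $V_1$ to $V_L$. With $m$ paths in all, a last matching from $V_L$ back to $V_1$ joins them into a single cycle with probability about $1/m$, by symmetry. Five links from each vertex are enough to find such a matching, and each vertex has many more than five. So we can make a great many attempts. Two typical attempts share few links, and the same symmetry shows that they are almost uncorrelated. Hence w.h.p.\ some attempt succeeds (Section \ref{keyproof}).

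\section{Structural results}\label{structure}
It is convenient to let each link be chosen by one or both of its ends. Define $q\in(0,1)$ by $2q-q^2=p_0/r$. Let $D$ be the random digraph that contains each of the two arcs on each near pair independently with probability $q$. Given $D$, label the pairs independently as follows. A pair joining $V_j$ to $V_{j+1}$ gets a uniform label from $[0,p_0]\times\set{\Pi_j}$ if it carries an arc, and from the complement of this set if it does not. Free pairs get uniform labels. The resulting labels are independent and uniform, as required, and the links are exactly the pairs that carry an arc.

\begin{dfn}
A vertex $v\in V_i$ is \emph{good} if
\begin{enumerate}
\item[(G1)] $v$ has at least $k$ out-neighbors in $D$ in each of $V_{i-1}$ and $V_{i+1}$, and
\item[(G2)] for every color $c$ and every $j\not\equiv i\pm1$, at least $k$ edges of color $c$ in $G(p_0)$ join $v$ to $V_j$.
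\end{enumerate}
The other vertices are \emph{bad}, and they form the set $\BAD$. A vertex is \emph{terrible} if there are $d$ colors in each of which it has fewer than $k$ edges in $G(p_0)$.
\end{dfn}
By (G2), every good vertex fits $\Pi$ in $G(p_0)$, and every terrible vertex is bad.

\begin{lem}\label{trees}
W.h.p.\ no tree in $G(p_1)$ with at most $sR+1$ vertices contains
\begin{enumerate}[(a)]
\item $s$ bad vertices, or
\item a terrible vertex and another bad vertex.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a tree $T$ in $K_n$ with $\nu\le sR+1$ vertices. Call $v\in V(T)$ \emph{$T$-bad}, or \emph{$T$-terrible}, if it is bad, or terrible, when only its edges and arcs to $V\setminus V(T)$ are counted. A bad vertex of $T$ is $T$-bad, and a terrible one is $T$-terrible. For different $v$ these events depend on disjoint sets of pairs, none inside $V(T)$. So they are independent of each other and of the event $T\subseteq G(p_1)$.

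Each of the $O(1)$ counts that decide whether $v$ is $T$-bad is binomial, with mean at least $(1-o(1))qn/L\ge(1-o(1))\log n/(2rL)$. The number of edges from $v$ to $V\setminus V(T)$ in $d$ given colors is binomial with mean $(1-o(1))\log n$. So \eqref{tail} gives
$$\pr(v\text{ is $T$-bad})\le n^{-1/(2rL)+o(1)},\qquad \pr(v\text{ is $T$-terrible})\le n^{-1+o(1)}.$$
The expected number of $\nu$-vertex trees in $G(p_1)$ is $O(n^\nu p_1^{\nu-1})=n^{1+o(1)}$. Hence the expected numbers of trees as in (a) and (b) are at most $n^{1-s/(2rL)+o(1)}=n^{-1/2+o(1)}$ and $n^{-1/(2rL)+o(1)}$ respectively.
\end{proof}

\begin{cor}\label{sparse}
W.h.p.\ the following holds in $G(p_1)$. For each $v\in\BAD$, let $P(v)$ be any path that contains $v$ and has at most $R$ vertices. Then every vertex has fewer than $sR$ neighbors on these paths, and a terrible vertex $v$ has no neighbor on any $P(u)$ with $u\ne v$.
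\end{cor}
\begin{proof}
If $z$ has a neighbor on $P(u)$, then $u$ is within distance $R$ of $z$. By Lemma \ref{trees}(a) there are fewer than $s$ such $u$. If $z$ is terrible, then $u=z$ by Lemma \ref{trees}(b).
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $X$ and $Y$ be disjoint sets of size $m$, and let $\phi:Y\to X$ be a bijection. We regard a perfect matching between $X$ and $Y$ as a bijection $M:X\to Y$, and call it \emph{cyclic} if the permutation $\phi\circ M$ of $X$ is a single cycle. We will reduce the theorem to the next lemma, which is proved in Section \ref{keyproof}.

\begin{lem}\label{key}
For $v\in X\cup Y$, let $k_v$ be an integer with $\kappa\le k_v\le m$. Join each $v$ to a uniformly random set of $k_v$ vertices on the other side, these $2m$ sets being independent. Then the resulting bipartite graph has a cyclic perfect matching with probability $1-o(1)$ as $\kappa\to\infty$, uniformly in $m$, $\phi$ and the $k_v$.
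\end{lem}

\subsection{Covering the bad vertices}\label{covering}
A \emph{segment} is a path $z_1z_2\ldots z_\nu$ in $G(\tau)$ such that $z_1\in V_1$, $z_\nu\in V_L$, $\ell$ divides $\nu$, and each edge $z_iz_{i+1}$ has color $\Pi_i$. A \emph{cover} is a nonempty family of vertex disjoint segments $P(v)$, $v\in\BAD$, such that
\begin{enumerate}[(i)]
\item $P(v)$ has at most $R$ vertices, contains $v$ in its interior, and contains no other bad vertex;
\item every edge of $P(v)$ that avoids $v$ is a free pair;
\item the sets $W_j=V_j\setminus\bigcup_v V(P(v))$, $j\in[L]$, all have the same size.
\end{enumerate}

\begin{lem}\label{cover}
W.h.p.\ there is a cover.
\end{lem}
\begin{proof}
Assume the conclusions of Lemma \ref{window} and Corollary \ref{sparse}, and that $k>sR$. Since $\tau>p_0$, there is a bad vertex. Start with the one-vertex paths $P(v)=v$, and complete them one at a time. Call a vertex \emph{available} if it is on none of the current paths, so that available vertices are good. Let $u_i$ be the number of vertices of $V_i$ that are not on a completed path. Initially the $u_i$ differ by at most one, and each completion will make them equal. We complete $P(v)$ in three steps.

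\medskip\noindent{\bf Step 1: the edges at $v$.}
We find an index $j$ and distinct available vertices $x,y$ such that $xv$ and $vy$ are edges of $G(\tau)$ with colors $\Pi_j$ and $\Pi_{j+1}$. If $v$ is terrible, this is possible because $v$ fits $\Pi$ in $G(\tau)$ and all its neighbors are available. Otherwise, by the definition of $d$, there is a $j$ such that $v$ has at least $k$ edges of each of the colors $\Pi_j,\Pi_{j+1}$ in $G(p_0)$. Fewer than $sR$ of them lead to unavailable vertices.

\medskip\noindent{\bf Step 2: the route.}
Let $x\in V_a$, $v\in V_b$ and $y\in V_c$. In $\Gamma$, take a path from $1$ to $a$ and repeat its first term until the number of terms is congruent to $j$ modulo $\ell$. This gives a walk $Q$ with fewer than $2L$ terms. Take also a walk $Q'$ from $c$ to $L$ that visits all of $\Gamma$ and has at most $3L$ terms, for instance by first going round a spanning tree. The \emph{route} is the sequence $Q,b,Q'$. Let $n_i\le 5L$ be the number of times that $i$ occurs in it, and put $w=\min_i(u_i-n_i)$.

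Now repeat terms of $Q'$, using the loops of $\Gamma$, until each $i$ occurs exactly $u_i-w$ times in the route. Since $u_i-w\le 5L+1$, the route has $\nu\le R$ terms. Moreover $\nu=\sum_iu_i-Lw$ is divisible by $\ell$, because $\sum_iu_i$ is either $n$ or a multiple of $L$.

\medskip\noindent{\bf Step 3: following the route.}
Extend $xvy$ at both ends, one vertex at a time, to a path $z_1\ldots z_\nu$ that visits the parts in the order given by the route and in which $z_iz_{i+1}$ has color $\Pi_i$. The edges at $v$ have the right colors by the choice of $Q$. Every extension starts at a good vertex and follows an edge of $\Gamma$. So (G2) offers $k$ candidates for the next vertex, and fewer than $sR$ of them are unavailable.

\medskip
The result is a segment satisfying (i) and (ii), and now every $u_i$ equals $w$. After the last completion (iii) holds.
\end{proof}

\subsection{Reduction to Lemma \ref{key}}
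We expose the randomness in three rounds.
\begin{enumerate}
\item Reveal the labels of the free pairs. For each $i$ and each $v\in V_i$, reveal the \emph{number} of out-neighbors of $v$ in each of $V_{i-1}$ and $V_{i+1}$. This determines $\BAD$.
\item Reveal the arcs and labels of the near pairs that meet $\BAD$. Good vertices fit $\Pi$ in $G(p_0)$, so we now know whether $\tau>p_0$, and if so we know $\tau$. By (ii) we then know all the covers. Stop if $\tau\le p_0$ or if there is no cover. Otherwise take the first cover in some fixed order. Put $X_j=W_j$ and $Y_j=W_{j+1}$ for $1\le j<L$, and
$$X_L=W_L\cup\set{\text{last vertices of the }P(v)},$$
$$Y_L=W_1\cup\set{\text{first vertices of the }P(v)}.$$
For each $j\in[L]$, the sets $X_j\subseteq V_j$ and $Y_j\subseteq V_{j+1}$ have equal size and consist of good vertices.
\item Reveal the arcs on all near pairs, except the pairs that join $X_j$ to $Y_j$ for some $j$.
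\end{enumerate}

Let $\mathcal A$ be the event that we did not stop and that, for every $j$, each vertex of $X_j$ has at least $k-sR$ out-neighbors in $Y_j$ and each vertex of $Y_j$ has at least $k-sR$ out-neighbors in $X_j$. The three rounds determine these numbers, and hence $\mathcal A$. All vertices of $V_j\setminus X_j$ and $V_{j+1}\setminus Y_j$ lie on the cover. So $\mathcal A$ holds w.h.p.\ by Lemmas \ref{window} and \ref{cover}, (G1) and Corollary \ref{sparse}.

Condition on an outcome of the three rounds in $\mathcal A$. After round 1, the $2n$ out-neighborhoods (one for each vertex and each of the two parts next to its own) are independent uniform sets of known sizes. In rounds 2 and 3 we learn only the intersection of each of them with a set determined by earlier rounds. The labels seen in round 2 say nothing more about $D$, since the arcs on those pairs are revealed too. The unrevealed portions of the out-neighborhoods are therefore still independent uniform sets of known sizes. In other words, the graphs $B_j$ formed by the links between $X_j$ and $Y_j$, $j\in[L]$, are independent, and each is distributed as in Lemma \ref{key} with $\kappa=k-sR\to\infty$.

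By that lemma, w.h.p.\ $B_1,\ldots,B_{L-1}$ all have perfect matchings. (Here $\phi$ is arbitrary, and there is nothing to prove if the $W_j$ are empty.) These matchings split $\bigcup_jW_j$ into segments with $L$ vertices each. Together with the cover, they partition $V$ into segments whose first vertices form $Y_L$ and whose last vertices form $X_L$. Let $\phi$ map the first vertex of each segment to its last. As $B_L$ is independent of $\phi$, w.h.p.\ it has a cyclic perfect matching, and this joins the segments into a Hamilton cycle of $G(\tau)$. The number of vertices of each segment is a multiple of $\ell$, and each joining edge has color $\Pi_L=\Pi_\ell$. So the cycle is $\Pi$-colored. This proves Theorem \ref{main}, given Lemma \ref{key}.

\subsection{Proof of Lemma \ref{key}}\label{keyproof}
Put $h=\lfloor\kappa/5\rfloor$, and note that $h,m\to\infty$. Give each vertex $h$ \emph{lists} of five vertices from the other side, all entries being independent and uniform. The set of entries in the lists of $v$ has size at most $k_v$ and is uniform given its size, so it can be extended at random to a uniform $k_v$-set. It therefore suffices to find a cyclic perfect matching when each vertex is joined to the entries of its lists.

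For $a\in[h]^{X\cup Y}$, let $H_a$ be the bipartite graph obtained by joining each $v$ to the entries of its $a(v)$th list. For a bipartite graph $H$ on $X\cup Y$, let $f(H)\in[0,1]$ be the proportion of its perfect matchings that are cyclic, with $f(H)=0$ if it has no perfect matching. We will show that w.h.p.
$$Z=h^{-2m}\sum_a f(H_a)$$
is positive, which proves the lemma.

\medskip\noindent{\bf Step 1: perfect matchings.}
Fix $a$ and suppose that $H_a$ has no perfect matching. By Hall's theorem there are sets $U\subseteq X$ and $U'\subseteq Y$ with $|U'|=|U|-1$ such that $U'$ contains all neighbors of $U$. The sets $Y\setminus U'$ and $X\setminus U$ have the same property with the sides exchanged, and $|U|+|Y\setminus U'|=m+1$. So for some $i\le(m+1)/2$, the selected lists of some $i$ vertices on one side lie within a set of $i-1$ vertices. This has probability at most
$$2\sum_{1\le i\le\frac{m+1}2}\binom mi\binom m{i-1}\left(\frac{i-1}m\right)^{5i}
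\le 2\sum_{1\le i\le\frac{m+1}2}\left(e^2\left(\frac{i-1}m\right)^3\right)^i=o(1).$$
For the inequality we used $\binom m{i-1}\le\binom mi\le(em/i)^i$. The last sum is $o(1)$ because its $i$th term tends to zero for each fixed $i$ and is at most $(e^2/8)^i$, where $e^2/8<1$.

\medskip\noindent{\bf Step 2: symmetry.}
Let $A\subseteq X$ be nonempty, and let $H$ be a random bipartite graph on $X\cup Y$ whose distribution is invariant under permutations of $A$. We claim that
\begin{equation}\label{sym}
\E f(H)\le\frac{\pr(H\text{ has a perfect matching})}{|A|},\quad\text{with equality if }A=X.
\end{equation}
Let $\alpha$ be an independent uniform permutation of $A$, extended by the identity on $X\setminus A$. Relabeling $H$ by $\alpha^{-1}$ preserves its distribution and replaces each perfect matching $M$ by $M\circ\alpha$. So it is enough to show, for a fixed permutation $\sigma=\phi\circ M$ of $X$, that $\sigma\circ\alpha$ is a single cycle with probability at most $1/|A|$, with equality if $A=X$.

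For $x\in A$, let $\sigma_A(x)$ be the first of $\sigma(x),\sigma^2(x),\ldots$ that lies in $A$. Then $\sigma_A$ is a permutation of $A$, and $(\sigma\circ\alpha)_A=\sigma_A\circ\alpha$ is a uniform permutation of $A$. It is a single cycle with probability $1/|A|$. This event is necessary for $\sigma\circ\alpha$ to be a single cycle, and it is also sufficient if $A=X$. This proves \eqref{sym}.

Taking $A=X$ and using Step 1, we obtain for every $a$ that
\begin{equation}\label{first}
\frac{1-o(1)}m\le\E f(H_a)=\E Z\le\frac1m.
\end{equation}

\medskip\noindent{\bf Step 3: the second moment.}
Fix $a$ and $b$, and let $S=\set{v:a(v)=b(v)}$. Condition on the lists selected by $a$. Let $A$ consist of the vertices of $X$ that are neither in $S$ nor in the selected list of a vertex of $S$. Then $|A|\ge m-5|S|$. The lists that $H_b$ shares with $H_a$ do not involve $A$, and its other lists are still independent and uniform. So the conditional distribution of $H_b$ is invariant under permutations of $A$. By \eqref{sym} and \eqref{first},
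$$\E\big[f(H_a)f(H_b)\big]\le\frac1{m(m-5|S|)}\qquad\text{if }5|S|<m.$$
Whatever the size of $S$, the left side is at most $\E f(H_a)\le 1/m$.

Now $\E Z^2$ is the average of this left side over independent uniform $a$ and $b$. For such $a$ and $b$, the size $|S|$ is distributed as $\mathrm{Bin}(2m,1/h)$. Put $\delta=h^{-1/3}$. For large $h$ the mean of $|S|$ is at most $\delta m/2$, and Chebyshev's inequality gives
$$\pr(|S|>\delta m)\le\frac{2m/h}{(\delta m/2)^2}=\frac{8\delta}m.$$
Therefore
$$\E Z^2\le\frac1{(1-5\delta)m^2}+\frac{8\delta}{m^2}=\frac{1+o(1)}{m^2}.$$
By \eqref{first} and the Cauchy--Schwarz inequality, $\pr(Z>0)\ge(\E Z)^2/\E Z^2=1-o(1)$. \qed

\end{document}
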